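# Optimal decay rates for discrete higher-order Schrödinger operators on the lattice $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $\ell^1\to\ell^\infty$ decay rate of $e^{-itH}P_{ac}(H)$ for $H=(-\Delta)^m+V$ on $\mathbb Z^d$. The result covers all $d\ge1$, all $m\ge2$ and every real potential with sufficiently fast polynomial decay. No spectral assumption is made. The rate, including logarithms, is given by an explicit formula in terms of the solutions of $H\phi=E\phi$ at the two edges of the continuous spectrum. Embedded eigenvalues and embedded thresholds have no effect on it. In particular, we obtain a necessary and sufficient condition for the free rate $|t|^{-d/(2m)}$. The discrete beam equation is treated as well.

## 1. Introduction and main results

### 1.1. Introduction

The operator $-\Delta$ on $\ell^2(\mathbb Z^d)$ is the Fourier multiplier with symbol $\omega(\xi)=\sum_{j=1}^d(2-2\cos\xi_j)$. We consider
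$$H=H_0+V,\qquad H_0=(-\Delta)^m,\qquad V\text{ real},\quad |V(n)|\lesssim\langle n\rangle^{-\beta}.\tag{1.1}$$
Its essential spectrum is $[0,\Lambda]$, where $\Lambda=(4d)^m$. We study the time decay for $i\partial_tu=Hu$ and, when $m=2$, for the beam equation $\partial_t^2u+Hu=0$.

Stefanov and Kevrekidis [SK] showed that $e^{it\Delta}$ decays like $|t|^{-d/3}$, more slowly than on $\mathbb R^d$. Potentials on $\mathbb Z$ were added in [PS, CT]. Huang and Yao [HY1] observed that the bi-Laplacian on $\mathbb Z$ suffers no such loss. They proved the rate $|t|^{-1/4}$ for $\Delta^2+V$ and the rate $|t|^{-1/3}$ for the beam equation, assuming regular edges and no embedded eigenvalues. Their sequel [HY2] treats resonances on $\mathbb Z$.

In higher dimensions, Cheng [C] proved the rate $|t|^{-d/4}$ for the free group $e^{-it\Delta^2}$. For $-\Delta+V$ there are weighted $\ell^2$ estimates on $\mathbb Z^2$ [KKV] and threshold expansions on $\mathbb Z^3$ [CHY]. We know of no earlier $\ell^1\to\ell^\infty$ estimate with a potential when $m\ge2$ and $d\ge2$.

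On $\mathbb R^d$ the theory goes back to [JSS]. Threshold obstructions have been treated there by separate classifications, depending on the order and the dimension. See [GG] for $m=1$, [SWY, LSY, EGT, GT] for $m=2$, and [CHHZ] for odd dimensions. On the lattice there are two further difficulties: the resolvent kernel is not explicit, and there are $d-1$ thresholds inside the spectrum. Nevertheless, one formula covers all cases.

### 1.2. Main results

A sequence $\phi$ has *order* $a$ if $0<\limsup_{|n|\to\infty}|n|^a|\phi(n)|<\infty$. Put $(J\phi)(n)=(-1)^{n_1+\dots+n_d}\phi(n)$.

**Definition 1.1.** Let $E\in\{0,\Lambda\}$. A *solution* is a sequence satisfying $H\phi=E\phi$. Set
$$\kappa_E=\min\Big(\{d\}\cup\{|d-2a|:\ \text{some solution has order }a\in(0,d)\}\Big).$$
(Such orders are integers, by Lemma 6.1.) If $\kappa_E>0$, we call $E$ *logarithmic* when one of the following holds.

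- (a) There are solutions $\phi_\pm=O(|n|^{-(d\pm\kappa_E)/2})$ for which $\sum_{|n|\le R}\phi_-\overline{\phi_+}$ is unbounded in $R$.
- (b) $\kappa_E=d$, and there are solutions with $\phi_0\to1$ and $\phi_1=\log|n|+O(1)$ at infinity. For $E=\Lambda$, these conditions are imposed on $J\phi_0$ and $J\phi_1$.

Finally, let
$$\varrho_E(R)=\begin{cases}(\log R)^{-1}&\text{if }\kappa_E=0,\\ R^{-\kappa_E}(\log R)^2&\text{if $E$ is logarithmic},\\ R^{-\kappa_E}&\text{otherwise.}\end{cases}$$

We call a bound $\|U(t)\|\lesssim\Gamma(t)$ *optimal* if $\limsup_{t\to\infty}\|U(t)\|/\Gamma(t)>0$.

**Theorem 1.2.** *Let $d\ge1$ and $m\ge2$. There is $\beta(d,m)$ such that every operator (1.1) with $\beta\ge\beta(d,m)$ satisfies*
$$\|e^{-itH}P_{ac}(H)\|_{\ell^1\to\ell^\infty}\lesssim\varrho_0\big(|t|^{\frac1{2m}}\big)+\varrho_\Lambda\big(|t|^{\frac12}\big),\qquad|t|\ge2.$$
*This bound is optimal for every such $V$.*

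*In particular, the rate $|t|^{-d/(2m)}$ holds if and only if $\kappa_0=d$, the edge $0$ is not logarithmic, and $\varrho_\Lambda(R)\lesssim R^{-d/m}$. It holds whenever neither edge carries a nonzero bounded solution.*

**Theorem 1.3.** *Let $m\ge1$, $d\ne2$ and $\beta\ge\beta(d,m)$. For $|t|\ge2$ we have the optimal bound*
$$\|e^{-itH^{1/m}}P_{ac}(H)\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-\frac d3}+\varrho_0\big(|t|^{\frac12}\big)+\varrho_\Lambda\big(|t|^{\frac12}\big).$$
*For $m=2$, the same upper bound therefore holds for $\cos(t\sqrt H)P_{ac}(H)$. Moreover,*
$$\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}P_{ac}(H)\Big\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-\frac d3}+|t|\varrho_0\big(|t|^{\frac12}\big)+\varrho_\Lambda\big(|t|^{\frac12}\big).\tag{1.2}$$
*For $d=2$, these upper bounds hold with $|t|^{-2/3+\varepsilon}$ in place of $|t|^{-2/3}$, for every $\varepsilon>0$.*

**Remark 1.4.**

(i) Logarithmic edges do not occur in odd dimensions (see Section 6.4). Thus on $\mathbb Z$ the rate is always $|t|^{-1/(2m)}$.

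(ii) For $\Delta^2+V$ on $\mathbb Z^3$ there are three alternatives. The rate is $|t|^{-1/4}$ if the edge $0$ has a solution of order $1$ or $2$. It is $|t|^{-1/2}$ if only the upper edge has one. Otherwise it is $|t|^{-3/4}$.

(iii) We do not optimize $\beta(d,m)$, and we claim no improvement of the decay hypothesis in [HY1]. We also do not remove the $\varepsilon$ in Theorem 1.3 for $d=2$. Theorem 1.2 has no loss in any dimension.

### 1.3. The idea of proof

Inside $(0,\Lambda)$ we write the perturbed kernel as a convolution in time, in the spirit of [BG]. The required limiting absorption principle uses Agmon's argument [A] and division at saddle points. For $m=1$, the absence of resonances at such points was studied by Nomura and Taira [NT].

At the edges we avoid the iterated inversions of [JN] used in [HY1]. As in Vainberg's method [V] (see also [MS]), matrix elements of the resolvent behave like $z^\alpha(\log z)^b$. Their size is therefore independent of $\arg z$. This carries the elementary bound $\|(H-z)^{-1}\|\le1/\operatorname{Im}z$ to the real axis. It shows that the scattered wave is never larger than a free wave, whatever resonances are present.

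Only the local size of the distorted plane waves then remains to be found. We bound it above by a limiting argument. We bound it below by truncating solutions, a device related to subordinacy theory [JL].

### 1.4. The organization of the paper

Section 2 states the two spectral results that we need, and Section 3 contains the free estimates. Section 4 proves the main theorems. The spectral results are proved in Sections 5 and 6.

We write $\|f\|_s=\|\langle n\rangle^sf\|_{\ell^2}$ for the norm of $\ell^{2,s}$, and $\mathbb B(s,s')$ for the bounded operators from $\ell^{2,s}$ to $\ell^{2,s'}$. We use $\hat f(\xi)=\sum f(n)e^{-in\cdot\xi}$ and normalized measure on $\mathbb T^d=[-\pi,\pi]^d$.

Only finitely many derivatives are used. We fix a large integer $L=L(d,m)$, then take $s$ large in terms of $L$, and then $\beta$ large in terms of $s$. Implicit constants may depend on $V$. For stationary phase and van der Corput's lemma we refer to [S].

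Both theorems concern
$$U(t)=e^{-itH^{\gamma/m}}P_{ac}(H),\qquad \gamma=m\ \text{ or }\ \gamma=1.$$

## 2. Resolvents and distorted plane waves

### 2.1. Free resolvent

Let $R_0(z)=(H_0-z)^{-1}$ and $R_0^+(\lambda)=R_0(\lambda+i0)$. Let $K(\tau,n)$ be the convolution kernel of $e^{i\tau\Delta}$. The function $\omega$ is Morse, with critical values $0,4,\dots,4d$. Stationary phase, with $e^{in\cdot\xi}$ regarded as an amplitude, gives
$$K(\tau,n)=\sum_{l=0}^de^{-4il\tau}a_l(\tau,n),\qquad|\partial_\tau^ja_l|\lesssim\langle n\rangle^{C_j}\langle\tau\rangle^{-d/2-j}.\tag{2.1}$$

Let $\chi_1$ be smooth and equal to $1$ near a compact interval $I\subset(0,4d)$, and put
$$k(t,n)=\int e^{in\cdot\xi-it\omega^\gamma}\chi_1(\omega)\,d\xi.\tag{2.2}$$
The difference $(\omega^m-x^m)^{-1}-\frac\gamma mx^{\gamma-m}\chi_1(\omega)(\omega^\gamma-x^\gamma)^{-1}$ is smooth for $(\omega,x)\in[0,4d]\times I$. Hence
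$$R_0^+(x^m)(n)=\frac{i\gamma}mx^{\gamma-m}\int_0^\infty e^{itx^\gamma}k(t,n)\,dt+S(x,n),\tag{2.3}$$
where $S$ is smooth in $x\in I$, uniformly in $n$.

For $d\ge2$, call a function $F$ *tame* at $\lambda_0$ if:

- it is $C^L$ away from $\lambda_0$;
- it is $C^j$ across $\lambda_0$ for all integers $0\le j<d/2-1$;
- $\|F^{(j)}(\lambda)\|\lesssim_\varepsilon|\lambda-\lambda_0|^{-\varepsilon-(j+1-d/2)_+}$ for $j\le L$ and all $\varepsilon>0$.

For $d=1$, tame means $C^L$. Tameness is preserved by products and by smooth changes of variable.

The Fourier transform of a compactly supported tame function is $O(\langle t\rangle^{-d/2+\varepsilon})$. To see this for $d\ge2$, integrate by parts $\lceil d/2-1\rceil$ times. Then split at $|\lambda-\lambda_0|=1/|t|$ and integrate by parts again in the outer region.

By (2.1), and by (2.3) with $\gamma=1$ and $\chi_1=1$, the function $R_0^+$ is tame in $\mathbb B(s,-s)$ at each point of $(0,\Lambda)$. It is continuous there, except when $d=2$ and $\lambda=4^m$. In that case $a_1=c\tau^{-1}((-1)^{n_1}+(-1)^{n_2})+O(\langle n\rangle^C\tau^{-2})$ for $\tau\ge1$. Thus, near $4^m$,
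$$\|R_0^+(\lambda)f\|_{-s}\lesssim\|f\|_s+\big|\log|\lambda-4^m|\big|\,\big(|\hat f(\pi,0)|+|\hat f(0,\pi)|\big).\tag{2.4}$$

### 2.2. Limiting absorption principle

**Theorem 2.1.** *Let $\lambda_0\in(0,\Lambda)$, and let $P$ be the orthogonal projection onto $\ker(H-\lambda_0)$. Then $P$ has finite rank and range in $\ell^{2,2s}$. With $W=V+P$, the operator*
$$T(\lambda)=(1+WR_0^+(\lambda))^{-1}W\in\mathbb B(-s,s)$$
*exists in a punctured neighbourhood of $\lambda_0$ and is tame at $\lambda_0$.*

The operator $H+P$ has the same absolutely continuous part as $H$. Its resolvent has the boundary value $R_0^+-R_0^+TR_0^+$.

### 2.3. The edges of the spectrum

When working at $E=\Lambda$, we replace $H$ by $J(\Lambda-H)J$ and rename $-V$ as $V$. At either edge we then have $H=H_0+V$ with $H_0=h(D)$, and the edge is at $0$. Here
$$h=\omega^m,\ \ \nu=m\quad(E=0),\qquad\qquad h=\Lambda-(4d-\omega)^m,\ \ \nu=1\quad(E=\Lambda).$$
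In both cases $h$ vanishes only at $0$, and $h(\xi)=c|\xi|^{2\nu}(1+O(|\xi|^2))$. Put
$$r(\xi)=h(\xi)^{1/(2\nu)},\qquad j_0=2\nu-d.$$
The Morse lemma for $h^{1/\nu}$ gives analytic local coordinates $X$ with $r(X(\eta))=|\eta|$.

Let $T(z)=(1+VR_0(z))^{-1}V$ and $e^0_\xi(n)=e^{in\cdot\xi}$. With $\lambda=h(\xi)$, define
$$f_\xi=T(\lambda+i0)e_\xi^0,\qquad e_\xi=e_\xi^0-R_0^+(\lambda)f_\xi.\tag{2.5}$$
Then $f_\xi=Ve_\xi$ and $He_\xi=\lambda e_\xi$.

**Theorem 2.2.** *There is $\mu_0>0$ such that the following hold for $0<\mu=r(\xi)<\mu_0$ and $|\alpha|,|\alpha'|\le L$.*

*(i) The space $\ker H$ is finite dimensional, $H$ has no spectrum in $(-\mu_0^{2\nu},0)$, and (2.5) is well defined.*

*(ii) For any fixed $C$ and $|\eta|\le C\mu$,*
$$|\partial_\xi^\alpha\partial_\eta^{\alpha'}\hat f_\xi(\eta)|\lesssim\mu^{j_0-|\alpha|-|\alpha'|}.\tag{2.6}$$

*(iii) There is a function $A(\mu)=\mu^{-j}|\log\mu|^b\ge1$, with $j,b\in\mathbb Z$, such that*
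$$\|\partial_\xi^\alpha e_\xi\|_{-s}\lesssim A(\mu)\mu^{-|\alpha|}.\tag{2.7}$$
*Either $A\equiv1$, or $A\to\infty$ as $\mu\to0$. In the latter case, $e_{X(\mu\theta)}/A(\mu)\to\psi_\theta$ in $\ell^{2,-s}$, uniformly for $\theta\in S^{d-1}$, and the limit is not identically zero.*

*(iv) We have $\displaystyle\rho(\mu):=\int_0^\mu A(r)^2r^{d-1}dr\asymp\varrho_E(1/\mu)$.*

The resolvent $R$ of $H$ satisfies $\operatorname{Im}R=(1-R_0T)(\operatorname{Im}R_0)(1-R_0T)^*$. Stone's formula therefore gives, for bounded $g$ supported in $(0,\mu_0^{2\nu})$,
$$g(H)(n,n')=\int g(h(\xi))\,e_\xi(n)\overline{e_\xi(n')}\,d\xi.\tag{2.8}$$
By Theorems 2.1 and 2.2(i), every real point has a punctured neighbourhood free of singular spectrum, and all eigenvalues have finite multiplicity. Hence $1-P_{ac}(H)$ has finite rank.

## 3. Decay estimates for the free case

We use the pair of bounds
$$|F(t)|\lesssim\langle t\rangle^{-\sigma},\qquad\int_{|t|\le M}|F(t)|\,dt\lesssim M^\varepsilon\quad(M\ge1).\tag{3.1}$$

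**Lemma 3.1.** *Let $d\ge2$ and $\chi_1\in C_c^\infty((0,4d))$. Then $k(\cdot,n)$ satisfies (3.1) for every $\varepsilon>0$, uniformly in $n$. One can take $\sigma=d/3$ if $d\ge3$ or $\gamma=1$, and some $\sigma\in(1/2,2/3]$ otherwise. If $d\ge3$ and $\gamma=1$, one can take $\varepsilon=0$.*

*Proof.* We have $|K(\tau,n)|=\prod_j|J_{n_j}(2\tau)|$. The classical uniform bound for Bessel functions is
$$|J_l(2\tau)|\lesssim\tau^{-1/4}\big(\tau^{1/3}+\big|2\tau-|l|\big|\big)^{-1/4},\qquad\tau\ge1.$$
For $M\ge2$ it gives $\int_M^{2M}|J_l(2\tau)|^3d\tau\lesssim M^{-1/2}$ and $\int_M^{2M}|J_l(2\tau)|^4d\tau\lesssim M^{-1}\log M$. Thus $|K|\lesssim\langle\tau\rangle^{-d/3}$, and Hölder's inequality yields
$$\int_M^{2M}|K|\,d\tau\lesssim M^{\frac12-\frac d3}\quad(d\ge3),\qquad\int_M^{2M}|K|^2d\tau\lesssim\frac{\log M}M\quad(d=2).\tag{3.2}$$
If $\gamma=1$, then $k$ is the convolution of $K$ with a Schwartz function, and the lemma follows.

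Let $\gamma\ge2$ and $t\ge2$. As in the Fourier factorization of [C], write $e^{-itx^\gamma}\chi_1(x)=\int Q_t(\tau)e^{-i\tau x}d\tau$. Then $k(t,n)=\int Q_t(\tau)K(\tau,n)\,d\tau$. The function $Q_t$ is $O(t^{-1/2})$ for $\tau\asymp t$, and $O((t+|\tau|)^{-N})$ elsewhere, for every $N$. For $d\ge3$, (3.2) gives $|k|\lesssim t^{-d/3}$, which implies both bounds.

Let $d=2$. The map $F\mapsto\int Q_t(\tau)F(\tau)d\tau$ is bounded on $L^2$, by Plancherel's theorem and the substitution $y=x^\gamma$. Applying it to $K1_{\tau\asymp M}$ gives $\int_M^{2M}|k|\,dt\lesssim(\log M)^{1/2}$.

For the pointwise bound, we use two facts about the phase $v\cdot\xi-\omega^\gamma$ on $\{\omega>0\}$.

First, its Hessian is never the zero matrix. If the mixed derivative vanishes, then some $\sin\xi_j=0$, and the $j$th diagonal entry is $\pm2\gamma\omega^{\gamma-1}$.

Second, it has finitely many critical points for each $v$. At such a point $\sin\xi_j=c_j\omega^{1-\gamma}$, where $c_j=v_j/(2\gamma)$. So $\omega$ is a zero of
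$$\prod_{\pm,\pm}\Big(\omega-4\pm2\sqrt{1-c_1^2\omega^{2-2\gamma}}\pm2\sqrt{1-c_2^2\omega^{2-2\gamma}}\Big).$$
This is a rational function of $\omega$ which behaves like $\omega^4$ at infinity.

Near a critical point for $v=v_0$, apply stationary phase in one nondegenerate direction. This gives a factor $t^{-1/2}$ and an analytic phase in the other variable. That phase is nonconstant at $v=v_0$, by the second fact. Van der Corput's lemma gives a further negative power of $t$, uniformly for $v$ near $v_0$. For large $|v|$ there are no critical points, so compactness completes the proof. ∎

**Lemma 3.2.** *If two or three functions satisfy (3.1) with $2\varepsilon<\sigma$, then the convolution of their absolute values is $O(\langle t\rangle^{-\sigma+2\varepsilon})$.*

*Proof.* Split the integral according to which $\langle t_i\rangle$ is largest and according to its dyadic size $M\gtrsim\langle t\rangle$. Bound that factor by $M^{-\sigma}$, integrate the others over $|t_j|\lesssim M$, and sum over $M$. ∎

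## 4. Proof of Theorems 1.2 and 1.3

Put $\gamma_0=\gamma$, $\gamma_\Lambda=1$ and
$$\Gamma(t)=|t|^{-d/3}+\sum_{E\in\{0,\Lambda\}}\varrho_E\big(|t|^{1/(2\gamma_E)}\big).$$
For $\gamma\ge2$ the first term is redundant, because $\varrho_0(|t|^{1/(2\gamma)})\gtrsim|t|^{-d/4}$. By a partition of unity in energy, the upper bounds follow from Propositions 4.1 and 4.3.

### 4.1. Interior energies

**Proposition 4.1.** *Let $\chi\in C_c^\infty((0,\Lambda))$. Then $\|U(t)\chi(H)\|_{\ell^1\to\ell^\infty}$ is $O(|t|^{-d/4})$ if $\gamma\ge2$. If $\gamma=1$, it is $O(|t|^{-d/3})$ for $d\ne2$ and $O(|t|^{-2/3+\varepsilon})$ for $d=2$.*

*Proof.* We may assume that $\chi$ is supported in a neighbourhood given by Theorem 2.1. Use $y=\lambda^{\gamma/m}$ as the variable. By Stone's formula and taking adjoints, it suffices to bound the Fourier transform in $y$ of a smooth cutoff times
$$R_0^+(n-n')-\sum_{n_1,n_2}R_0^+(n-n_1)\,T(n_1,n_2)\,R_0^+(n_2-n').$$

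Let $d\ge2$, and insert a cutoff in each factor. By (2.3) and Lemma 3.1, the transform of each free factor satisfies (3.1), uniformly in the lattice variables. By tameness, the transform of $T(n_1,n_2)$ is
$$O\big(\langle n_1\rangle^{-s}\langle n_2\rangle^{-s}\langle t\rangle^{-d/2+\varepsilon}\big).$$
This is integrable in $t$ when $d\ge3$. All these transforms lie in $L^p$ for every $p>1$, so the transform of the product is their convolution. Lemma 3.2 and summation over $n_1,n_2$ give the claim.

For $d=1$, write $\lambda=\omega(\xi)^m$ with $0<\xi<\pi$. The explicit resolvent of $-\Delta$ gives $R_0^+(n)=c(\xi)e^{i\xi|n|}$, up to a term which is smooth uniformly in $n$. The kernel is thus a sum of integrals $\int e^{il\xi-it\omega^\gamma}b(\xi)d\xi$, whose amplitudes have summable $C^1$ norms. The function
$$(\omega^\gamma)''=2\gamma\omega^{\gamma-1}(\gamma\cos\xi+\gamma-1)$$
has just one zero in $(0,\pi)$, and it is simple. Van der Corput's lemma gives $O(|t|^{-1/3})$. ∎

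### 4.2. Energies near an edge

We use the normalization of Section 2.3. Up to a constant phase and the sign of $t$, the operator $U(t)$ multiplies $e_\xi$ by $e^{-it\varphi(\xi)}$. Here $\varphi=\omega^\gamma$ at the lower edge and $\varphi=(4d)^\gamma-(4d-\omega)^\gamma$ at the upper edge.

The functions $\varphi_\mu(\zeta)=\mu^{-2\gamma_E}\varphi(\mu\zeta)$ converge smoothly to $c|\zeta|^{2\gamma_E}$. On a fixed annulus and for small $\mu$, their gradients and Hessian determinants are therefore bounded away from zero.

Fix a small $\mu$, and let $\xi=\mu\zeta$ range over $\mu/2\le r(\xi)\le2\mu$. Choose $\tilde\chi\in C_c^\infty((1/8,8))$ equal to $1$ on $[1/4,4]$. Then $e_\xi=e_\xi^0-w_\xi-v_\xi$, where
$$w_\xi(n)=\int e^{in\cdot\eta}\frac{\tilde\chi(r(\eta)/\mu)\hat f_\xi(\eta)}{h(\eta)-h(\xi)-i0}\,d\eta,$$
and $v_\xi$ is the same integral with $1-\tilde\chi$ in place of $\tilde\chi$.

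For $f\in\ell^{2,s}$, let $\hat f^{\rm rem}$ be $\hat f$ minus its Taylor polynomial of degree $j_0$ at $0$. Nothing is subtracted if $j_0<0$. Define
$$\mathcal Gf(n)=\int e^{in\cdot\eta}\,\frac{\hat f^{\rm rem}(\eta)}{h(\eta)}\,d\eta.$$
The integrand is $O(\|f\|_s|\eta|^{1-d})$. So $\mathcal G$ is bounded from $\ell^{2,s}$ to $\ell^\infty$, and $\mathc{}$$\mathcal Gf(n)\to0$ at infinity.

The next lemma uses only parts (i)–(iii) of Theorem 2.2.

**Lemma 4.2.** *The following hold uniformly in $n$ and $\mu$. All $C^j$ norms refer to $\zeta$.*

*(a) If $d\ge2$, then $w_\xi(n)=\int_0^\infty e^{i\tau\varphi_\mu(\zeta)}\Omega(\tau,\zeta,n)\,d\tau$. The function $\|\Omega(\tau,\cdot,n)\|_{C^{d+1}}$ is $O(\langle\tau\rangle^{-d/2})$ and has bounded integral in $\tau$. If $d=1$, then $w_\xi(n)=\sum_\pm e^{\pm in\xi}\Omega_\pm(\zeta,n)$, with $\Omega_\pm$ bounded in $C^2$.*

*(b) $\|v_\xi(n)\|_{C^{d+1}}\lesssim A(\mu)$.*

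*(c) There is $c(\xi)=O(1)$, equal to zero for odd $d$, such that*
$$e_\xi(n)=-\mathcal Gf_\xi(n)-c(\xi)\log_+\frac1{\mu\langle n\rangle}+O\big(1+\mu A(\mu)\big).\tag{4.1}$$

*Proof.* (a) Both $h$ and $\varphi$ are increasing polynomials in $\omega$. After rescaling, the ratio of their divided differences is smooth and positive. Put $\eta=\mu\zeta'$. By (2.6) and $j_0+d-2\nu=0$,
$$w_\xi(n)=\int\frac{e^{i\mu n\cdot\zeta'}q(\zeta',\zeta)}{\varphi_\mu(\zeta')-\varphi_\mu(\zeta)-i0}\,d\zeta',$$
where $q$ is bounded in $C^L$ and supported in a fixed annulus in $\zeta'$.

For $d\ge2$, take $\Omega=i\int e^{i\mu n\cdot\zeta'-i\tau\varphi_\mu(\zeta')}q\,d\zeta'$. Its $C^{d+1}$ norm is $O(\langle\tau\rangle^{-d/2})$, and it is $O(\langle\tau\rangle^{-d-3})$ unless $\tau\asymp\mu|n|$. This proves the assertion.

For $d=1$, substitute $\zeta'=\pm\zeta+x$ on the two components of the annulus. The assertion follows because $(x\pm i0)^{-1}$ have bounded Fourier transforms. In all dimensions we also obtain
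$$\|w_\xi(0)\|_{C^{d+1}}\lesssim1.\tag{4.2}$$

(b), (c) Let $C$ be large. The region $|\eta|\le C\mu$ contributes $O(1)$ to $v_\xi$, by (2.6). Elsewhere write
$$\hat f_\xi=\sum_{0\le l\le j_0}P_{l,\xi}+\hat f_\xi^{\rm rem},$$
where $P_{l,\xi}$ is the homogeneous Taylor term of degree $l$. Its coefficients are $O(\mu^{j_0-l})$. The terms with $l<j_0$ therefore contribute $O(1)$. Since $\|f_\xi\|_s\lesssim A$, the remainder contributes $\mathcal Gf_\xi+O(\mu A)$.

In the term $l=j_0$ we may replace the denominator by $c|\eta|^{2\nu}$, with error $O(1)$. Up to another such error, we are left with a constant multiple of
$$\int_{C\mu}^1\frac{dx}x\int_{S^{d-1}}e^{ixn\cdot\theta}P_{j_0,\xi}(\theta)\,d\theta=\Big(\int_{S^{d-1}}P_{j_0,\xi}\Big)\log_+\frac1{\mu\langle n\rangle}+O(1).$$
For $x|n|\le1$ we have replaced the exponential by $1$. For $x|n|>1$, the inner integral is $O((x|n|)^{-1/2})$ when $d\ge2$; when $d=1$, we integrate by parts in $x$. For odd $d$ the degree $j_0$ is odd, so the spherical mean vanishes. Since $e^0_\xi$ and $w_\xi$ are bounded, (4.1) follows.

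Now apply $\partial_\zeta^\alpha$ to the integral defining $v_\xi$. A derivative of the denominator only adds a factor $O((\mu/|\eta|)^{2\nu})$. The same calculation gives
$$\partial_\zeta^\alpha v_\xi(n)=\partial_\zeta^\alpha c(\xi)\,\log_+\frac1{\mu\langle n\rangle}+O(A).$$
At $n=0$ the left side is $O(A)$, by (2.7) and (4.2). The logarithm is largest at $n=0$, so (b) follows. ∎

**Proposition 4.3.** *If $\chi$ is smooth and supported sufficiently close to an edge $E$, then*
$$\|U(t)\chi(H)\|_{\ell^1\to\ell^\infty}\lesssim|t|^{-d/3}+\varrho_E\big(|t|^{1/(2\gamma_E)}\big).$$

*Proof.* Use (2.8) and a smooth dyadic decomposition $r(\xi)\asymp\mu$. Put $t'=t\mu^{2\gamma_E}$, and insert Lemma 4.2(a),(b) in both factors of (2.8). Each resulting integral in $\zeta$ has phase
$$y\cdot\zeta-(t'-\tau+\tau')\varphi_\mu(\zeta),$$
where $\tau$ or $\tau'$ may be absent. Stationary phase gives the factor $\langle t'-\tau+\tau'\rangle^{-d/2}$, uniformly in $y$. We integrate in $\tau,\tau'$ using Lemma 3.2; these variables do not occur when $d=1$. The dyadic piece is thus bounded by a constant times
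$$\mu^dA(\mu)^2\langle t\mu^{2\gamma_E}\rangle^{-2d/5}.\tag{4.3}$$

Let $\mu_t=|t|^{-1/(2\gamma_E)}$. The sum over $\mu\le\mu_t$ is $O(\rho(\mu_t))$. For $\mu>\mu_t$, the bound (4.3) is $|t|^{-2d/5}$ times a power of $\mu$ and a power of $|\log\mu|$.

If the power of $\mu$ is negative, the sum is dominated by the term $\mu\asymp\mu_t$, which is $O(\rho(\mu_t))$. Otherwise the sum is $O(|t|^{-2d/5}\log^C|t|)=O(|t|^{-d/3})$. Now apply Theorem 2.2(iv). ∎

For (1.2), the factor $\lambda^{-1/2}$ matters only at the lower edge. There (4.3) is multiplied by $\mu^{-2}$ when $\mu>\mu_t$. When $\mu\le\mu_t$, we use $|\sin(t\omega)/\omega|\le|t|$ and $\|e_\xi\|_{\ell^\infty}\lesssim A$. The same summation proves (1.2).

### 4.3. Sharpness

Suppose that $\|U(t)\|_{\ell^1\to\ell^\infty}=o(\Gamma(t))$ as $t\to\infty$. By taking adjoints, the same holds as $t\to-\infty$.

Return to the original $H$, and let $B=|H^{\gamma/m}-E^{\gamma/m}|$ on the absolutely continuous subspace. Choose $g\in C_c^\infty(\mathbb R)$ with $g\ge1_{[0,1]}$ on $[0,\infty)$. By changing $g$ on the negative axis, arrange that its moments of order at most $d$ vanish. Then $\hat g(u)=O(|u|^d)$, and dominated convergence gives
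$$\|g(tB)P_{ac}\|_{\ell^1\to\ell^\infty}\lesssim\int|\hat g(u)|\,\|U(tu)\|_{\ell^1\to\ell^\infty}\,du=o(\Gamma(t)).$$

The left side is at least a constant times $\rho(\mu_t)$. If $A\to\infty$, this follows by summing its diagonal entries against $\langle n\rangle^{-2s}$ and using (2.8) and Theorem 2.2(iii). If $A\equiv1$, we use that $g(tB)P_{ac}$ differs from its free counterpart by a compact operator. Its diagonal entries then tend at infinity to the free value, which is $\gtrsim\mu_t^d$.

Both edge terms in $\Gamma$ are therefore $o(\Gamma)$. This forces $\gamma=1$ and $\Gamma\asymp t^{-d/3}$. But $U(t)-e^{it\Delta}$ is compact, so translation to infinity gives
$$\|U(t)\|_{\ell^1\to\ell^\infty}\ge\sup_n|K(t,n)|.$$
The right side is $\gtrsim t^{-d/3}$ for $2t\in\mathbb N$, because $J_l(l)\asymp l^{-1/3}$. This contradiction proves optimality. ∎

## 5. Proof of Theorem 2.1

Let $\Sigma_\lambda=\{\omega^m=\lambda\}$. For $0<\lambda<\Lambda$, its singular points are nondegenerate saddles, and its regular points are dense.

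**Lemma 5.1.** *If $F\in C^M(\mathbb T^d)$ vanishes on $\Sigma_\lambda$ and $M\ge3$, then $F/(\omega^m-\lambda)\in C^{M-3}$.*

*Proof.* At regular points, division loses one derivative. Near a saddle, use Morse coordinates, so that the denominator is an indefinite form $q=\eta_1^2-q_1(\eta')$.

Each homogeneous Taylor term of $F$ vanishes on the cone $\{q=0\}$. Its remainder on polynomial division by $q$ has the form $\eta_1a(\eta')+b(\eta')$. This vanishes at $\eta_1=\pm\sqrt{q_1}$ on the nonempty open set $\{q_1>0\}$. Hence $a=b=0$.

We may therefore subtract the Taylor polynomial of degree $M-1$. By rescaling from the unit annulus, the remaining quotient satisfies $|\partial^\alpha(F/q)|\lesssim|\eta|^{M-2-|\alpha|}$ for $|\alpha|<M$. This proves the lemma. ∎

Let $\phi\in\ker(H-\lambda_0)$. Then $\widehat{V\phi}/(\omega^m-\lambda_0)\in L^2$, so $\widehat{V\phi}$ vanishes on $\Sigma_{\lambda_0}$. Lemma 5.1 gives $\phi\in\ell^{2,2s}$. The closed graph theorem and the compact inclusion $\ell^{2,2s}\subset\ell^2$ show that $P$ has finite rank. Thus $W\in\mathbb B(-s,2s)$, and $\lambda_0$ is not an eigenvalue of $H_0+W$.

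Call the case $d=2$, $\lambda_0=4^m$ *exceptional*. We claim that, for $\lambda\ne\lambda_0$ close to $\lambda_0$,
$$\|(1+WR_0^+(\lambda))^{-1}\|_{\mathbb B(s,s)}\lesssim\begin{cases}|\lambda-\lambda_0|^{-\varepsilon}&\text{in the exceptional case, for every }\varepsilon\in(0,1),\\1&\text{otherwise.}\end{cases}\tag{5.1}$$

Suppose not. The operator $WR_0^+(\lambda)$ is compact. So there are $\lambda_j\to\lambda_0$ and $\|f_j\|_s=1$ such that
$$g_j=f_j+WR_0^+(\lambda_j)f_j\to0\quad\text{in }\ell^{2,s}.$$
In the exceptional case we may assume $\|g_j\|_s\le\delta_j^\varepsilon$, where $\delta_j=|\lambda_j-\lambda_0|$. Since $W$ is symmetric,
$$\int_{\Sigma_{\lambda_j}}|\hat f_j|^2dS\lesssim\operatorname{Im}\langle R_0^+(\lambda_j)f_j,f_j\rangle=\operatorname{Im}\langle R_0^+(\lambda_j)f_j,g_j\rangle\to0.\tag{5.2}$$
The functions $\hat f_j$ are uniformly Lipschitz. Hence they tend to zero on $\Sigma_{\lambda_0}$.

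In the exceptional case, (5.2) is $O(\delta_j^{\varepsilon/2})$. Within distance $x=\delta_j^{\varepsilon/6}$ of either saddle $\xi_*$, the curve $\Sigma_{\lambda_j}$ has length $\gtrsim x$. Therefore
$$|\hat f_j(\xi_*)|\lesssim x+\big(\delta_j^{\varepsilon/2}/x\big)^{1/2}\lesssim\delta_j^{\varepsilon/6}.\tag{5.3}$$
By (2.4), the sequence $R_0^+(\lambda_j)f_j$ is bounded in $\ell^{2,-s}$ in this case too.

Passing to a subsequence, we obtain $f_j\to f$ in $\ell^{2,s}$, where $0\ne f\in\ell^{2,2s}$ and $\hat f=0$ on $\Sigma_{\lambda_0}$. By Lemma 5.1, $f=(H_0-\lambda_0)\phi$ with $\phi\in\ell^{2,s}$. Then
$$R_0^+(\lambda_j)f_j=\phi+(\lambda_j-\lambda_0)R_0^+(\lambda_j)\phi+R_0^+(\lambda_j)(f_j-f)\to\phi.$$
In the exceptional case we have again used (2.4) and (5.3). Thus $(H_0+W-\lambda_0)\phi=0$, which is a contradiction. This proves (5.1).

Outside the exceptional case, continuity of $R_0^+$ also gives invertibility at $\lambda_0$. Tameness now follows from (5.1) by differentiating $T'=-T(R_0^+)'T$. ∎

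## 6. Proof of Theorem 2.2

Throughout this section, $\Phi\in C_c^\infty(\mathbb R^d)$ equals $1$ on the unit ball.

### 6.1. Expansions and the bound for the scattered wave

For a Banach space $Y$, let $\mathcal M(Y)$ consist of the functions
$$F(\mu)=\frac{\mathcal A(w,u)}{\mathcal D(w,u)},\qquad w=\mu\log\mu,\quad u=\frac1{\log\mu},\quad|\arg\mu|<\pi.$$
Here $\mathcal A$ is $Y$-valued, $\mathcal D\not\equiv0$ is scalar, and both are holomorphic near $(0,0)$. This class contains $\mu=wu$ and is closed under sums and products.

Expand first in $w$ and then in $u$. Since $w=O(u^N)$ for every $N$, each nonzero $F\in\mathcal M(Y)$ satisfies
$$F(\mu)=\mu^l(\log\mu)^b(y+o(1)),\qquad l,b\in\mathbb Z,\quad0\ne y\in Y,\tag{6.1}$$
uniformly in $\arg\mu$. Thus its size is independent of $\arg\mu$. On the positive axis, Cauchy's estimates give $(\mu\partial_\mu)^kF=O(\|F\|)$.

**Step 1: the free resolvent.** Let $z=\mu^{2\nu}$ with $0\le\arg\mu\le\pi/(2\nu)$, and let $N=10\nu$. In $\mathbb B(s,-s)$,
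$$R_0(z)=F_0(\mu)+O(|\mu|^N),\qquad F_0(\mu)=\sum_{-2\nu<l\le N}\mu^l(A_l+B_l\log\mu).\tag{6.2}$$
All the $B_l$, and the $A_l$ with $l<0$, have finite rank. On the positive axis, the error bound persists under $(\mu\partial_\mu)^k$ for $k\le L$.

To prove this, use the coordinates $X$. They show that the free spectral density near $0$ is $\lambda^{d/(2\nu)-1}D(\lambda^{1/(2\nu)})$. The function $D$ has as many derivatives as required when $s$ is large, and its Taylor coefficients have finite rank.

The Cauchy transform of a cut-off power $\lambda_+^\alpha$, with $\alpha>-1$, is a multiple of $z^\alpha$ or $z^\alpha\log z$, plus a function holomorphic at $0$. Subtract sufficiently many such terms from the density. The remainder, extended by zero, has any prescribed finite smoothness near $0$. So does its Cauchy transform in the closed upper half-plane. Taylor's formula gives (6.2).

**Step 2: inversion.** Write the compact operator $VA_0$ as a small operator plus one of finite rank. As a function of $(w,u)$, the operator $1+VF_0$ is then holomorphic and invertible, up to finitely many fixed rank-one operators with meromorphic coefficients. By Cramer's rule, either it is nowhere invertible or its inverse belongs to $\mathcal M(\mathbb B(s,s))$.

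On the ray $z=i|\mu|^{2\nu}$ we have
$$(1+VR_0(z))^{-1}=1-V(H-z)^{-1}=O(|\mu|^{-2\nu}).$$
By (6.2), the operator $1+VF_0$ is invertible there, with the same bound. By (6.1), this bound holds on every ray.

A Neumann series now shows that $1+VR_0(z)$ is invertible for all small $z\ne0$ in the closed upper half-plane. Moreover,
$$T(z)=T_0(\mu)+O(|\mu|^{6\nu}),\qquad T_0\in\mathcal M(\mathbb B(-s,s)),\qquad\|T_0\|\lesssim|\mu|^{-2\nu}.\tag{6.3}$$
On the positive axis these bounds again persist under $(\mu\partial_\mu)^k$. This proves (i), except for the dimension of $\ker H$, which is treated after Lemma 6.1.

**Step 3: moments.** On the ray $z=i|\mu|^{2\nu}$, the identity $R_0TR_0=R_0-(H-z)^{-1}$ gives
$$|\langle T(z)g,g'\rangle|\le2|\mu|^{-2\nu}\|(H_0-z)g\|_{\ell^2}\|(H_0-\bar z)g'\|_{\ell^2}.$$
Take $g=n^\alpha\Phi(|\mu|n)$ with $|\alpha|<4\nu$, and choose $g'$ in the same way. Then
$$\|(H_0-z)g\|_{\ell^2}\lesssim|\mu|^{2\nu-|\alpha|-d/2},\qquad\|g-n^\alpha\|_{-s}\lesssim|\mu|^{4\nu}.$$
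Consequently,
$$|\langle T(z)n^\alpha,n^{\alpha'}\rangle|\lesssim|\mu|^{j_0-|\alpha|-|\alpha'|}.\tag{6.4}$$
Apply (6.1) and (6.3) to this scalar function. It follows that (6.4) also holds on the positive axis, together with the corresponding bounds for $(\mu\partial_\mu)^k$.

In $\hat f_\xi(\eta)=\langle Te_\xi^0,e_\eta^0\rangle$, expand both plane waves to degree $4\nu-1$. The polynomial terms satisfy (2.6), by (6.4). The remaining terms are $O(\mu^{2\nu})$, as are their scaled derivatives. This proves (ii).

**Step 4: local size.** Insert (6.2), (6.3) and the Taylor expansion of $e^0_{X(\mu\theta)}$ in (2.5). We obtain
$$e_{X(\mu\theta)}=F(\mu)(\theta)+O(\mu),\qquad F\in\mathcal M\big(C^L(S^{d-1};\ell^{2,-s})\big),\tag{6.5}$$
with the same error after scaled differentiation. If $F$ is bounded, take $A\equiv1$. Otherwise take $A$ from the leading term in (6.1). This proves (iii).

### 6.2. Solutions at the edge

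Let $\nabla^\alpha$ denote iterated lattice differences.

**Lemma 6.1.** *Suppose that $H\phi=0$ and $\phi=O(\log|n|)$. There are an integer $a\in[0,d]$, called the index of $\phi$, and a homogeneous polynomial $P$ of degree $a+j_0$, such that away from $0$*
$$\hat\phi(\eta)=P(\eta)|\eta|^{-2\nu}+O(|\eta|^{a-d+1}),\qquad|\partial^\alpha\hat\phi(\eta)|\lesssim|\eta|^{a-d-|\alpha|}.\tag{6.6}$$
*If $a<d$, then $P\ne0$. In addition:*

*(a) $|\nabla^\alpha\phi(n)|\lesssim\langle n\rangle^{-a-|\alpha|}$ for $1\le|\alpha|\le L$.*

*(b) If $\phi$ tends to a constant $c$ at infinity, then $a\ge1$ and $\phi-c=O(\langle n\rangle^{-a})$.*

*(c) If $\phi\to0$ and $a<d$, then $\phi$ has order $a$. Moreover, for some $\Psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and all small $\mu$,*
$$|\langle\phi,\Psi(\mu\,\cdot)\rangle|\gtrsim\mu^{a-d}.$$

*Proof.* Away from $0$ we have $\hat\phi=-\widehat{V\phi}/h$. Let $l$ be the smaller of $2\nu$ and the vanishing order of $\widehat{V\phi}$ at $0$. Then (6.6) holds with $a=l-j_0\le d$.

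If $a<d$, test $\hat\phi$ against a suitable annular bump function of $\eta/\mu$. The result has size $\asymp\mu^a$. Computed on the lattice, it is $O(|\log\mu|)$, and it is $o(1)$ if $\phi$ has a limit. Hence $a\ge0$, and $a\ge1$ in the latter case.

For $b>0$, dyadic decomposition shows that the inverse transform of a symbol of size $|\eta|^{b-d}$ is $O(\langle n\rangle^{-b})$. A distribution supported at $0$ contributes a polynomial. For $\nabla_j\phi$, this polynomial vanishes, since otherwise $\phi$ would grow faster than logarithmically. For $\phi$ in case (b), it equals $c$. This proves (a) and (b).

In case (c), $\mu^{d-a}\langle\phi,\Psi(\mu\,\cdot)\rangle$ tends to a nonzero multiple of $\int_{\mathbb R^d}P|\eta|^{-2\nu}\overline{\hat\Psi}$. If this integral vanished for every admissible $\Psi$, then $P|\eta|^{-2\nu}$ would be a polynomial. That is impossible, since its degree is $a-d<0$. The resulting lower bound and (b) show that $\phi$ has order $a$. ∎

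Every $\ell^2$ solution has index greater than $d/2$, and so belongs to $\ell^{2,1/4}$. The closed graph theorem and compactness give $\dim\ker H<\infty$. This completes the proof of (i).

**Lemma 6.2.** *Let $a+a'=d$, where $a,a'$ are integers and $0\le a'<d/2$. Let $\phi=O(|n|^{-a})$ and $\phi'=O(|n|^{-a'})$ be solutions. Write (6.6) for them with the exponents $a,a'$ and possibly zero polynomials $P,P'$. Then*
$$\sum_{|n|\le R}\phi'\overline\phi=\frac{\log R}{(2\pi)^d}\int_{S^{d-1}}P'\overline P+O(1).$$

*Proof.* Put $\phi_<=\Phi(RD)\phi$ and $\phi_>=\phi-\phi_<$, and decompose $\phi'$ in the same way. By Lemma 6.1 and integration by parts,
$$|\phi_<|\lesssim R^{-a},\qquad|\nabla\phi_<|\lesssim R^{-a-1},\qquad|\phi_>(n)|\lesssim R^{-a}(R/|n|)^{d+1}\quad(|n|\ge R).$$
The same bounds hold for $\phi'$ with $a'$ in place of $a$.

We also have $\sum_{|n|\le R}\phi=O(R^{d-a})$. This is immediate for $a<d$. For $a=d$, pass to a smooth cutoff and use the boundedness of $\hat\phi$.

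It follows that the sums over $|n|\le R$ of $\phi'_<(0)\overline\phi$, of $(\phi'_<-\phi'_<(0))\overline\phi$, and of $\phi'_>\overline{\phi_<}$ are $O(1)$. So is the sum of $\phi'_>\overline{\phi_>}$ over $|n|>R$. The required sum therefore equals $\langle\phi'_>,\phi_>\rangle+O(1)$. Now apply Plancherel's theorem and (6.6). ∎

### 6.3. The lower bound in (iv)

Write $\kappa=\kappa_E$. By (2.8), $\int_{r(\xi)<\mu_0}\|e_\xi\|_{-s}^2d\xi<\infty$, so $\rho$ is finite. Since the exponents of $A$ are integers, only two cases are possible:
$$j<\tfrac d2,\quad\rho\asymp\mu^dA^2;\qquad\text{or}\qquad j=\tfrac d2,\quad b\le-1,\quad\rho\asymp|\log\mu|^{2b+1}.\tag{6.7}$$
In particular, $\mu^d\lesssim\rho(\mu)\lesssim|\log\mu|^{-1}$.

Let $\Pi$ be the orthogonal projection onto $\ker H$, and put $\delta=\mu^{2\nu}$. By (i), (2.7) and (2.8), the squared Hilbert–Schmidt norm of $\langle n\rangle^{-s}(1-\Pi)(1+iH/\delta)^{-d}$ is at most a constant times
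$$\delta^{2d}+\int_0^{\mu_0}(1+r/\mu)^{-4\nu d}A(r)^2r^{d-1}dr\lesssim\rho(\mu).$$
Thus every finitely supported $u$ satisfies
$$\|(1-\Pi)u\|_{-s}^2\lesssim\rho(\mu)\,\mathcal N(u),\qquad\mathcal N(u)=\sum_{l=0}^d\|(H/\delta)^lu\|_{\ell^2}^2.\tag{6.8}$$

We use four test functions. For each of them and for $l\ge1$, the sequence $H^lu$ is supported in $|n|\asymp1/\mu$, where $V=O(\mu^\beta)$. The operator $H_0$ is a finite sum of translated differences of order $2\nu$. The bounds for $\mathcal N(u)$ below therefore follow from Lemma 6.1 and Leibniz's rule. We also use the equivalence of norms on $\ker H$.

1. *A solution $\phi$ has order $0<a\le d/2$.* Take $u=\phi\,\Phi(\mu\,\cdot)$. Then $u\to\phi\notin\ker H$ in $\ell^{2,-s}$, so the left side of (6.8) is $\gtrsim1$. We have $\mathcal N(u)\lesssim\mu^{2a-d}$ for $a<d/2$, and $\mathcal N(u)\lesssim|\log\mu|$ for $a=d/2$. Hence $\rho\gtrsim\mu^{d-2a}$ or $\rho\gtrsim|\log\mu|^{-1}$, respectively.

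2. *A solution has order $d/2<a<d$.* Take $u=\Psi(\mu\,\cdot)$ from Lemma 6.1(c). Then $\|\Pi u\|\gtrsim\mu^{a-d}$, $\|u\|_{-s}\lesssim1$ and $\mathcal N(u)\lesssim\mu^{-d}$. Hence $\rho\gtrsim\mu^{2a-d}$.

3. *Definition 1.1(a) holds.* Take $u=\phi_-\Phi(\mu\,\cdot)$. Lemma 6.2 gives $|\langle u,\phi_+\rangle|\gtrsim|\log\mu|$, so $\|\Pi u\|\gtrsim|\log\mu|$. Also $\|u\|_{-s}\lesssim1$ and $\mathcal N(u)\lesssim\mu^{-\kappa}$. Hence $\rho\gtrsim\mu^\kappa|\log\mu|^2$.

4. *Definition 1.1(b) holds.* Take $u=(\phi_1+\phi_0\log\mu)\Phi(\mu\,\cdot)$. Then $u/\log\mu\to\phi_0\notin\ker H$. By Lemma 6.1(b),
$$|u(n)|\lesssim1+|\log(\mu\langle n\rangle)|+|\log\mu|\langle n\rangle^{-1},$$
and $\mathcal N(u)\lesssim\mu^{-d}$. Hence $\rho\gtrsim\mu^d|\log\mu|^2$.

Together these bounds give $\rho(\mu)\gtrsim\varrho_E(1/\mu)$.

### 6.4. The upper bound in (iv)

There is nothing to prove if $A\equiv1$. Otherwise fix $\theta$ with $\psi:=\psi_\theta\ne0$, and let $\xi=X(\mu\theta)$. Clearly $H\psi=0$. Divide (4.1) by $A$ and let $\mu\to0$. This gives
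$$\psi=-\mathcal GV\psi+c_0,\qquad c_0=-\lim_{\mu\to0}\frac{c(\xi)|\log\mu|}{A(\mu)}.\tag{6.9}$$
Thus $\psi$ tends to $c_0$ at infinity.

We will use the following observation twice. Suppose that $A=\mu^{-j}|\log\mu|$. By (6.5), the function $\mu^je_\xi-|\log\mu|\psi$ belongs to $\mathcal M$ up to $O(\mu)$, and it is $o(|\log\mu|)$. By (6.1), it has a limit:
$$\mu^je_\xi-|\log\mu|\psi\to\psi_1\quad\text{in }\ell^{2,-s},\qquad H\psi_1=0.\tag{6.10}$$

**Case 1: $c_0\ne0$.** Since $c(\xi)=O(1)$, we must have $A=|\log\mu|$. Substitute (6.9) and (6.10) in (4.1). At $n=0$ we find $(c(\xi)+c_0)|\log\mu|=O(1)$. Letting $\mu\to0$ for general $n$ then gives
$$\psi_1=-c_0\log\langle n\rangle+O(1).$$
So either $\kappa<d$, or Definition 1.1(b) holds. In both cases $\rho\asymp\mu^d|\log\mu|^2\lesssim\varrho_E(1/\mu)$.

In the remaining cases $\psi\to0$. Let $a\ge1$ be its index, and let $P$ be its polynomial in (6.6).

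**Case 2: $a\le d/2$.** If $a=d/2$, then $\kappa=0$ and (6.7) suffices. Let $a<d/2$. Some derivative of $\widehat{V\psi}$ of order $a+j_0$ is nonzero at $0$. Since $f_\xi/A\to V\psi$, the bound (2.6) gives $A\lesssim\mu^{-a}$. Hence $\rho\lesssim\mu^{d-2a}\lesssim\varrho_E(1/\mu)$.

**Case 3: $a>d/2$.** Now $\psi\in\ell^2$ and $\kappa\le2a-d$. Insert (2.5) in the identity $\langle f_\xi,\psi\rangle=\langle e_\xi,V\psi\rangle$, and use $\widehat{V\psi}=-h\hat\psi$. After cancellation and division by $h(\xi)$, we obtain
$$\overline{\hat\psi(\xi)}=\int\frac{\hat f_\xi(\eta)\overline{\hat\psi(\eta)}}{h(\eta)-h(\xi)-i0}\,d\eta.\tag{6.11}$$
The left side is $O(\mu^{a-d})$. So is the contribution of $|\eta|\le C\mu$ to the right side, by (2.6), (6.6) and the argument for (4.2).

For $|\eta|>C\mu$, expand $\hat f_\xi$ to degree $j_1=2\nu-a$, with no polynomial terms if $j_1<0$. The terms of degree less than $j_1$ contribute $O(\mu^{a-d})$, by (2.6).

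The function $\widehat{V\psi}$ vanishes to order at least $a+j_0>j_1$. Hence the Taylor remainder of $\hat f_\xi/A$ tends to $-h\hat\psi$. The corresponding integrand is dominated by a multiple of $|\eta|^{1-d}$. The remainder therefore contributes $-A(\|\psi\|_{\ell^2}^2+o(1))$.

Evaluating the term of degree $j_1$ in polar coordinates, we find, for a constant $c>0$,
$$A\big(\|\psi\|_{\ell^2}^2+o(1)\big)=c|\log\mu|\int_{S^{d-1}}P_{j_1,\xi}\overline P+O(\mu^{a-d}).\tag{6.12}$$
The coefficients of $P_{j_1,\xi}$ are $O(\mu^{a-d})$. Thus either $A\lesssim\mu^{a-d}$, or $A=\mu^{a-d}|\log\mu|$. The required bound follows unless the second alternative holds and $\kappa=2a-d$. We show that $E$ is then logarithmic.

Take $\psi_1$ from (6.10), with $j=d-a$. If $a<d$, then (4.1) and (6.9) give $\psi_1=-\mathcal GV\psi_1$, so $\psi_1\to0$. If $a=d$, evaluation of (4.1) at $n=0$ gives $c(\xi)|\log\mu|=O(1)$. Then (4.1) shows that $\psi_1$ is bounded.

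For $l\le j_1$, the Taylor term of $\widehat{V\psi_1}$ of degree $l$ is $\lim\mu^{d-a}P_{l,\xi}$. By (2.6), it vanishes for $l<j_1$. By (6.12), the term of degree $j_1$ is not orthogonal to $P$ on the sphere.

Therefore $\psi_1$ has index $d-a$, and $\psi_1=O(|n|^{a-d})$. By Lemma 6.2, the sums $\sum_{|n|\le R}\psi_1\overline\psi$ are unbounded. So Definition 1.1(a) holds, and $\rho\asymp\mu^\kappa|\log\mu|^2=\varrho_E(1/\mu)$. This proves (iv). ∎

Finally, let $d$ be odd. Then $c_0=0$. The integrand in (6.12) has odd degree $4\nu-d$, so its integral vanishes. The proof therefore gives $\rho\lesssim\mu^\kappa$. By Section 6.3 the edge cannot be logarithmic, as stated in Remark 1.4(i).
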